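\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\hh}{\mathcal H}
\newcommand{\zbb}{\mathbb Z}
\newcommand{\child}[1]{\mathsf{Chi}(#1)}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Ge}{\geqslant}
\newcommand{\Le}{\leqslant}
\newcommand{\fin}{\hfill$\diamondsuit$}

\begin{document}

\title[The Cauchy dual subnormality problem via four moments]
{A short proof that the Cauchy dual of a $2$-isometry
need not be subnormal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anand, Chavan, Jab{\l}o\'nski and Stochel proved that the Cauchy dual
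$T'=T(T^*T)^{-1}$ of a $2$-isometry $T$ can fail to be subnormal, even
when $T$ is the adjacency operator of a locally finite rooted directed
tree. We prove this by computing the norms of four vectors (five for
the adjacency operator), with the spectral theorem as the only tool.
We also deduce their reconstruction theorem from Jensen's inequality,
without assuming that any particular weights are nonzero.
\end{abstract}

\maketitle

\section{Introduction}

Let $\hh$ be a complex Hilbert space. All operators in this paper are
bounded and linear. An operator on $\hh$ is {\em subnormal} if it
extends to a normal operator on a larger Hilbert space. Given an
operator $T$ on $\hh$, put $\triangle=T^*T-I$. One calls $T$ a
{\em $2$-isometry} (see \cite{AS}) if $I-2T^*T+T^{*2}T^2=0$, that is, if
\begin{equation}\label{iso}
T^*\triangle T=\triangle.
\end{equation}
In this case $I+n\triangle=T^{*n}T^n\Ge 0$ for all $n$, so
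$\triangle\Ge0$ (cf.\ \cite[Lemma~1]{Ri}). Thus Shimorin's
{\em Cauchy dual} $T'=T(T^*T)^{-1}$ (see \cite{Sh}) is well defined.
It is a contraction, because $T'^*T'=(I+\triangle)^{-1}$.

The Cauchy dual of a $2$-isometry is always hyponormal (see
\cite[Theorem~2.9]{Ch}), and it is subnormal when $T$ is a unilateral
weighted shift (see \cite[Proposition~6]{At}). These facts suggest the
following special case of \cite[Question~2.11]{Ch}.

\begin{problem}
Must $T'$ be subnormal whenever $T$ is a $2$-isometry?
\end{problem}

The main result of Anand, Chavan, Jab{\l}o\'nski and Stochel
\cite{ACJS} is that the answer is no, even for adjacency operators of
locally finite rooted directed trees. They derive their first
counterexample from a reconstruction theorem for weighted shifts on
trees \cite[Theorem~6.5 and Example~6.6]{ACJS}. For both this example
and the adjacency operator \cite[Example~7.10]{ACJS}, they compute a
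whole sequence $\{\|T'^{n+1}f\|^2\}_{n=0}^\infty$, find its
representing measure, and apply a criterion for backward extension of
moment sequences.

Several other proofs have appeared since. The same authors found
cyclic counterexamples by a fourth-order Taylor expansion in a
parameter \cite[Theorem~4.4]{ACJS2}. Jab{\l}o\'nski and Ko\'smider
\cite{JK} studied the problem for composition operators on graphs with
one circuit. Bucha{\l}a \cite[Section~6]{Bu} characterized the
$2$-isometries of this kind with subnormal Cauchy dual, showing that
the representing measures along the circuit must be two-atomic, and
deduced a counterexample. Khasnis and Sholapurkar \cite{KS} obtained a
counterexample on a Dirichlet-type space by combining a criterion of
Chavan, Ghara and Reza \cite{CGR} with machine computation.

The proof given here needs no formula for general $n$, no
identification of a measure and no perturbation argument. We exhibit a
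$2$-isometry $T$ and a vector $f$ for which the sequence
$\|T'^nf\|^2$ begins with $1,\frac23,\frac12,\frac7{16}$. A positive
measure on $[0,1]$ with these moments would give the nonnegative
function $(1-t)(1-2t)^2$ the integral $-\frac1{12}$.

The following criterion of Lambert is used only to show that certain
operators {\em are} subnormal. It plays no part in the counterexamples.

\begin{theorem}[\cite{La}]\label{lambert}
Let $S$ be an injective operator on $\hh$. Suppose that for each
$f\in\hh$ the numbers $\|S^nf\|^2$, $n=0,1,2,\ldots$, are the moments
of a positive Borel measure on $[0,\infty)$. Then $S$ is subnormal.
\end{theorem}

The paper is arranged as follows. Section~\ref{four} solves the problem
(Theorem~\ref{main}). Section~\ref{trees} solves it within the class of
adjacency operators (Theorem~\ref{adj}). Section~\ref{recon} proves the
reconstruction theorem (Theorem~\ref{rec}). Section~\ref{affirm} is a
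supplement with short proofs of the affirmative results announced in
the abstract of \cite{ACJS}. None of our proofs relies on a result of
\cite{ACJS}.

We write $\zbb_+$ for the set of nonnegative integers, $\ran T$ for the
range of $T$, and $\{e_u\}_{u\in V}$ for the standard orthonormal basis
of $\ell^2(V)$. An operator on $\ell^2(V)$ is {\em diagonal} if every
$e_u$ is one of its eigenvectors.

\section{The Cauchy dual subnormality problem via four
moments}\label{four}

The aim of this section is to give a counterexample that can be checked
by hand. All that we need to know about subnormality is the following
standard fact.

\begin{lemma}\label{mom}
If $S$ is a subnormal contraction on $\hh$ and $f\in\hh$, then there is
a positive Borel measure $\mu$ on $[0,1]$ such that
$\|S^nf\|^2=\int t^n\,d\mu(t)$ for all $n\in\zbb_+$.
\end{lemma}

\begin{proof}
If $N$ is a normal extension of $S$, then
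$\|S^nf\|^2=\langle (N^*N)^nf,f\rangle$. Let $\mu$ be the scalar
spectral measure of $N^*N$ at $f$. Its moments are bounded, so it has
no mass in $(1,\infty)$.
\end{proof}

\begin{theorem}\label{main}
The operator $T$ on $\ell^2(\zbb_+)$ given by
\[
Te_0=\sqrt2\,e_1,\quad Te_1=\sqrt{\tfrac32}\,e_2,\quad
Te_2=\sqrt{\tfrac13}\,e_0+e_3,\quad Te_n=e_{n+1}\ \ (n\Ge3)
\]
is a $2$-isometry, and $T'$ is not subnormal.
\end{theorem}

\begin{proof}
The vectors $Te_n$ are orthogonal, with squared norms
$2,\frac32,\frac43,1,1,\ldots$. Hence $T$ is bounded, $T^*T$ is
diagonal, and
\begin{equation}\label{form}
\langle\triangle f,f\rangle
=|f(0)|^2+\tfrac12|f(1)|^2+\tfrac13|f(2)|^2.
\end{equation}
Replacing $f$ by $Tf$ permutes the three summands, so \eqref{iso}
holds. Since $T'e_n=Te_n/\|Te_n\|^2$, we have
\[
T'e_1=\sqrt{\tfrac23}\,e_2,\qquad
T'^2e_1=\sqrt{\tfrac18}\,e_0+\sqrt{\tfrac38}\,e_3,\qquad
T'^3e_1=\tfrac14\,e_1+\sqrt{\tfrac38}\,e_4.
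\]
Thus $\|T'^ne_1\|^2=1,\frac23,\frac12,\frac7{16}$ for $n=0,1,2,3$. If
$T'$ were subnormal, Lemma~\ref{mom} with $f=e_1$ would give
\[
0\Le\int(1-t)(1-2t)^2\,d\mu(t)
=1-5\cdot\tfrac23+8\cdot\tfrac12-4\cdot\tfrac7{16}=-\tfrac1{12}.
\qedhere
\]
\end{proof}

\begin{remark}
(a) The operator $T$ is cyclic, because $T^ne_0$ is a combination of
$e_0,\ldots,e_n$ in which $e_n$ has a nonzero coefficient. So the same
calculation answers the cyclic version of the problem, first settled
in \cite{ACJS2}.

(b) Up to unitary equivalence, $T$ is the operator of composition with
the map $0\mapsto2$, $n\mapsto n-1$ $(n\Ge1)$, where $\zbb_+$ carries
the masses $1,2,3,3,3,\ldots$. It therefore belongs to the class
studied in \cite{JK,Bu} and falls under Bucha{\l}a's characterization.
Our contribution is the direct verification; we claim no novelty for
the operator.

(c) The first three moments never suffice. Let $T$ be any
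$2$-isometry, let $f\neq0$, and put $\gamma_n=\|T'^nf\|^2$. Since $T'$
is an injective hyponormal contraction, $0<\gamma_2\Le\gamma_1$ and
$\gamma_1^2\Le\gamma_0\gamma_2$. The positive measure on $[0,1]$ with
mass $\gamma_1^2/\gamma_2$ at $\gamma_2/\gamma_1$ and mass
$\gamma_0-\gamma_1^2/\gamma_2$ at $0$ has the initial moments
$\gamma_0,\gamma_1,\gamma_2$. \fin
\end{remark}

\section{The Cauchy dual subnormality problem on directed
trees}\label{trees}

We now show that one more moment gives a counterexample among adjacency
operators. General background on weighted shifts on trees can be found
in \cite{JJS}.

Consider a rooted directed tree with vertex set $V$. The set of
children of a vertex $u$ is denoted by $\child u$, and its cardinality
by $\deg u$. The {\em depth} of $u$ is its distance from the root. A
{\em weighted shift} on the tree is an operator $T$ on $\ell^2(V)$ of
the form
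\[
Te_u=\sum_{v\in\child u}\lambda_ve_v,\qquad u\in V,
\]
with complex weights $\lambda_v$. If all weights equal $1$, then $T$ is
the {\em adjacency operator} of the tree. We put
\[
\delta_u=\|Te_u\|^2-1.
\]
The next lemma collects some routine formulas (cf.\
\cite[Section~5]{ACJS}).

\begin{lemma}\label{diag}
Let $T$ be a weighted shift. Then $\triangle e_u=\delta_ue_u$ for all
$u\in V$, and $T$ is a $2$-isometry if and only if
\begin{equation}\label{tree-iso}
\sum_{v\in\child u}|\lambda_v|^2\delta_v=\delta_u,\qquad u\in V.
\end{equation}
In that case each $T'^{*n}T'^n$ is diagonal, and its entries
$\gamma_n(u)=\|T'^ne_u\|^2$ satisfy
\begin{equation}\label{recur}
\gamma_0(u)=1,\qquad
\gamma_{n+1}(u)=\frac1{(1+\delta_u)^2}
\sum_{v\in\child u}|\lambda_v|^2\gamma_n(v).
\end{equation}
\end{lemma}

\begin{proof}
The sets $\child u$ are pairwise disjoint. So if $D$ is diagonal with
entries $d_v$, then $T^*DT$ is diagonal with entries
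$\sum_{v\in\child u}|\lambda_v|^2d_v$. Apply this to $D=I$, then to
$D=\triangle$, and then inductively to $D=T'^{*n}T'^n$, using
$T'=T(I+\triangle)^{-1}$.
\end{proof}

\begin{theorem}\label{adj}
For each integer $l\Ge3$ there is a rooted directed tree of maximal
degree $l$ whose adjacency operator $T$ is a $2$-isometry such that
$T'$ is not subnormal.
\end{theorem}

\begin{proof}
Grow a tree from a root $v_0$ by the following rules, in which
$v_0,v_1,v_2$ are the only vertices of degree $l$.
\begin{center}
\begin{tabular}{l|l}
vertex & its children\\ \hline
$v_0$ & $v_1$ and $l-1$ vertices of degree $1$\\
$v_1$ & $v_2$ and $l-1$ vertices of degree $1$\\
$v_2$ & $l-1$ vertices of degree $2$ and one of degree $1$\\
of degree $2$ & one vertex of degree $2$ and one of degree $1$\\
of degree $1$ & one vertex of degree $1$
\end{tabular}
\end{center}
The vectors $Te_u$ are orthogonal and $\|Te_u\|^2=\deg u\Le l$, so $T$
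is bounded. Here $\delta_u=\deg u-1$, and every row of the table
satisfies \eqref{tree-iso}. Hence $T$ is a $2$-isometry.

By \eqref{recur}, the differences $\beta_n=\gamma_n-\gamma_{n+1}$
satisfy
\[
\beta_0(u)=1-\frac1{\deg u},\qquad
\beta_{n+1}(u)=\frac1{(\deg u)^2}\sum_{v\in\child u}\beta_n(v).
\]
In particular, they all vanish at vertices of degree $1$. Therefore
\begin{equation}\label{flat}
l^{2n}\beta_n(v_0)=\beta_0(v_n)=\frac{l-1}{l}\quad(n=0,1,2),
\qquad l^6\beta_3(v_0)=\frac{l-1}{2}.
\end{equation}
Suppose that $T'$ is subnormal. Take $\mu$ from Lemma~\ref{mom} with
$f=e_{v_0}$. The numbers $\beta_n(v_0)$ are the moments of the positive
measure $d\nu=(1-t)\,d\mu$. The first part of \eqref{flat} gives
$\int(l^2t-1)^2\,d\nu(t)=0$. So $\nu$ is concentrated at $l^{-2}$, and
$l^{2n}\beta_n(v_0)$ does not depend on $n$. This contradicts the
second part of \eqref{flat}, because $l\neq2$.
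\end{proof}

\begin{remark}
The subtree rooted at $v_1$ is the tree of
\cite[Example~7.10]{ACJS}. Adding $v_0$ produces three equal terms in
\eqref{flat}, and this is what removes the need for higher moments. The
last step of the proof is the familiar flatness argument for subnormal
weighted shifts, which goes back to Stampfli \cite{St}. \fin
\end{remark}

\section{The reconstruction theorem via Jensen's
inequality}\label{recon}

An operator $T$ satisfies the {\em kernel condition} of \cite{ACJS} if
$\ker T^*$ is invariant for $T^*T$. The reconstruction theorem says
that, for a $2$-isometric weighted shift which satisfies this condition
from some depth on, $T'$ is subnormal exactly when the condition holds
throughout the tree.

In this section $T$ is a $2$-isometric weighted shift on a rooted
directed tree. The tree need not be locally finite, and weights may
vanish. For $v\in\child u$, put $p_v=|\lambda_v|^2/(1+\delta_u)$. By
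Lemma~\ref{diag},
\begin{equation}\label{prob}
\sum_v p_v=1,\qquad
\sum_v p_v\delta_v=\frac{\delta_u}{1+\delta_u},\qquad
(1+\delta_u)\gamma_{n+1}(u)=\sum_v p_v\gamma_n(v),
\end{equation}
where the sums run over $\child u$. Call $u$ {\em uniform} if
$\delta_v$ has the same value for all $v\in\child u$ with
$\lambda_v\neq0$.

\begin{lemma}\label{unif}
If all vertices of depth at least $k$ are uniform, then each such
vertex $u$ satisfies
\[
\gamma_n(u)=\frac1{1+n\delta_u}=\int_0^1s^{n\delta_u}\,ds,
\qquad n\in\zbb_+.
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. By \eqref{prob},
$\delta_v=\delta_u/(1+\delta_u)$ for every $v\in\child u$ with $p_v>0$.
Hence
\[
\gamma_{n+1}(u)=\frac1{1+\delta_u}\cdot
\frac1{1+n\delta_u/(1+\delta_u)}=\frac1{1+(n+1)\delta_u}.\qedhere
\]
\end{proof}

\begin{theorem}\label{rec}
Let $T$ be a $2$-isometric weighted shift on a rooted directed tree.
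Assume that, for some $k$, all vertices of depth at least $k$ are
uniform. Then the following are equivalent{\em :}
\begin{enumerate}
\item[(i)] $T'$ is subnormal,
\item[(ii)] every vertex is uniform,
\item[(iii)] $T$ satisfies the kernel condition.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) Suppose that (ii) fails, and choose a non-uniform
vertex $u$ of greatest depth. Take the probability measure $\mu$ from
Lemma~\ref{mom} with $S=T'$ and $f=e_u$. Lemma~\ref{unif} applies to
the children of $u$. So by \eqref{prob}, the identity
\[
(1+\delta_u)\int t\,q(t)\,d\mu(t)
=\int_0^1\sum_{v\in\child u}p_v\,q(s^{\delta_v})\,ds
\]
holds for $q(t)=t^n$, and hence for every polynomial $q$. Take
$q(t)=\sum_{j<m}(1-t)^j$. On $[0,1]$ we have $q\Ge0$ and
$t\,q(t)=1-(1-t)^m\Le1$, and on $(0,1]$ the values $q(t)$ increase to
$1/t$ as $m\to\infty$. Monotone convergence, followed by Jensen's
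inequality and \eqref{prob}, gives
\[
1+\delta_u\;\Ge\;\int_0^1\sum_{v\in\child u}p_v\,s^{-\delta_v}\,ds
\;>\;\int_0^1s^{-\delta_u/(1+\delta_u)}\,ds\;=\;1+\delta_u.
\]
The middle inequality is strict because $x\mapsto s^{-x}$ is strictly
convex for each $s\in(0,1)$ and $u$ is not uniform. This is a
contradiction.

(ii)$\Rightarrow$(i) By Lemmata~\ref{diag} and \ref{unif},
\[
\|T'^nf\|^2=\sum_{u\in V}|f(u)|^2\int_0^1(s^{\delta_u})^n\,ds.
\]
These are the moments of $\sum_u|f(u)|^2\mu_u$, where $\mu_u$ is the
image of Lebesgue measure on $(0,1)$ under $s\mapsto s^{\delta_u}$. Now
apply Theorem~\ref{lambert}.

(ii)$\Leftrightarrow$(iii) Since $\triangle$ is selfadjoint, (iii)
means that $\triangle$ leaves the closed subspace
$\ran T=(\ker T^*)^\perp$ invariant. This subspace has the orthogonal
basis $\{Te_u\}_{u\in V}$. The vector
$\triangle Te_u=\sum_{v\in\child u}\delta_v\lambda_ve_v$ is orthogonal
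to $Te_w$ for all $w\neq u$. So it lies in $\ran T$ exactly when it is
a multiple of $Te_u$, that is, when $u$ is uniform.
\end{proof}

\begin{remark}
Theorem~\ref{rec} contains \cite[Theorem~6.5]{ACJS}. The perturbed
kernel condition assumed there says that $v\mapsto\|Te_v\|$ is constant
on $\child u$ for all $u$ of depth at least $k$, so these vertices are
uniform. It is also assumed there that the weights at depths
$1,\ldots,k$ are nonzero. Our condition (ii) then says that the same
constancy holds for all $u$ of depth less than $k$, or equivalently for
all $u$. These are conditions (ii) and (iii) of that theorem.

The idea of integrating $1/t$ and reaching an equality case comes from
\cite[Lemma~6.4]{ACJS}. Applying Jensen's inequality under the integral
sign dispenses with the explicit densities, the uniqueness of
representing measures, the backward extension criterion and the case
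distinctions used there. \fin
\end{remark}

\section{The kernel condition and quasi-Brownian
isometries}\label{affirm}

We close with the affirmative results \cite[Theorems~3.3 and 4.5,
Example~7.9]{ACJS}; see also \cite[Corollary~3.5]{BS}. They are not
needed above. A $2$-isometry $T$ is {\em quasi-Brownian} if
$\triangle T=\triangle^{1/2}T\triangle^{1/2}$. The argument for (i)
below is a shortened form of the second proof of
\cite[Theorem~3.3]{ACJS}.

\begin{proposition}\label{pos}
Let $T$ be a $2$-isometry on $\hh$, let $A=T^*T$ and let $n\in\zbb_+$.
\begin{enumerate}
\item[(i)] If $T$ satisfies the kernel condition, then
$T'^{*n}T'^n=(I+n\triangle)^{-1}$.
\item[(ii)] If $T$ is quasi-Brownian, then
$T'^{*n}T'^n=(I+A)^{-1}(I+A^{1-2n})$.
\end{enumerate}
In both cases $T'$ is subnormal.
\end{proposition}

\begin{proof}
(i) The operator $T'T^*$ acts as the identity on $\ran T$, which is
invariant for $\triangle$. Hence
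$\triangle T=T'T^*\triangle T=T'\triangle$. Since $T=T'(I+\triangle)$,
we get $(I+n\triangle)T=T'(I+(n+1)\triangle)$. As $T'^*T=I$, it follows
that
\[
T'^*(I+n\triangle)^{-1}T'=(I+(n+1)\triangle)^{-1},
\]
and induction gives the formula.

(ii) Multiplying the defining identity on the left by $\triangle^{1/2}$
shows that $\triangle T$ commutes with $\triangle^{1/2}$, and so with
$A$. By \eqref{iso}, $T'^*A^{-j}\triangle T'=A^{-j-2}\triangle$ for
every integer $j$. Since $I-T'^*T'=A^{-1}\triangle$, we obtain
\[
T'^{*j}T'^j-T'^{*(j+1)}T'^{j+1}=A^{-2j-1}\triangle,\qquad j\in\zbb_+.
\]
Summing over $j<n$ gives the formula.

Let $\sigma$ be the scalar spectral measure of $A$ at $f\in\hh$. It is
carried by $[1,\|A\|]$, and in the two cases $\|T'^nf\|^2$ equals
\[
\int\!\!\int_0^1(s^{a-1})^n\,ds\,d\sigma(a)
\qquad\text{and}\qquad
\int\frac{1+a\,(a^{-2})^n}{1+a}\,d\sigma(a),
\]
respectively. Both are moment sequences of positive measures on
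$[0,1]$, so Theorem~\ref{lambert} applies.
\end{proof}

\begin{example}
Let $T$ be the adjacency operator of the subtree rooted at $v_2$ in the
proof of Theorem~\ref{adj}. It is a $2$-isometry by \eqref{tree-iso}.
By \eqref{recur}, $\gamma_n(u)=1$ if $\deg u=1$,
$\gamma_n(u)=\frac13+\frac23\,4^{-n}$ if $\deg u=2$, and
\[
\gamma_n(v_2)=\frac{l+2}{3l^2}+\frac{8(l-1)}{3l^2}\,4^{-n}
+\frac{(l-1)(l-2)}{l^2}\,0^n,
\]
where $0^0=1$. These are moment sequences of probability measures on
$[0,1]$, so $T'$ is subnormal by Lemma~\ref{diag} and
Theorem~\ref{lambert}. On the other hand,
$\gamma_n(v_2)\to(l+2)/(3l^2)$. For $l\Ge3$ this differs from the
limits $0$ and $1/(l+1)$ given by the two formulas of
Proposition~\ref{pos}. Thus $T$ fails the kernel condition and is not
quasi-Brownian. \fin
\end{example}

\end{document}
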